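# A short elementary proof of Zach's generalization of Milnor's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zach proved that the Euler obstruction of a holomorphic 1-form with an isolated zero on an arbitrarily singular space is, up to sign, the Euler characteristic of a Koszul complex on the Nash modification. We give a short proof in full generality. It needs no stratified morsification, no Grauert direct image theorem and no quoted law of conservation of number. The zero set of a general pencil of forms is the union of a curve and a compact set. The curve counts the zeros, and the compact set contributes nothing.

## 1. Introduction

### The theorem

Let $U\subset\mathbb C^n$ be open, and let $X\subset U$ be a reduced analytic subspace of pure dimension $d$. The *Nash modification* $\tilde X\subset U\times \operatorname{Grass}(d,n)$ is the closure of $\{(x,T_xX):x\in X_{\rm reg}\}$. It is a reduced analytic space of pure dimension $d$, and the projection $\nu:\tilde X\to X$ is proper.

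Let $E=\tilde\Omega^1$ be the dual Nash bundle, whose fibre at $(x,T)$ is $T^*$. A holomorphic 1-form $\omega$ on $U$ defines the section $\nu^*\omega:(x,T)\mapsto\omega(x)|_T$ of $E$. Every holomorphic section $\sigma$ of $E$ has a Koszul complex, placed in degrees $0,\dots,d$:
$$
K(\sigma):\qquad 0\to\mathcal O\xrightarrow{\sigma\wedge}E\xrightarrow{\sigma\wedge}\cdots\xrightarrow{\sigma\wedge}\Lambda^dE\to0 .
$$

Fix a complex analytic stratification of $X$ satisfying Whitney's condition A. The form $\omega$ has an *isolated zero* at $p\in X$ if $\omega(x)|_{T_xS}\ne0$ for all $x\in X\setminus\{p\}$ near $p$, where $S$ is the stratum containing $x$. For $(x,T)\in\tilde X$, the plane $T$ is a limit of tangent spaces of a $d$-dimensional stratum, so $T\supset T_xS$ by condition A. Hence, for a small closed ball $B$ centred at $p$,
$$
\nu^*\omega\ \text{ has no zero over } B\setminus\{p\}. \tag{$*$}
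$$

Put $\bar Y=\nu^{-1}(X\cap B)$, $\partial Y=\nu^{-1}(X\cap\partial B)$ and $Y=\bar Y\setminus\partial Y$. A section $\sigma$ with no zero on $\partial Y$ has an obstruction class in $H^{2d}(\bar Y,\partial Y;\mathbb Z)$, the pullback by $\sigma$ of the Thom class of $E$. Let $e(\sigma)$ be its value on the fundamental class. The *Euler obstruction* of $\omega$, introduced by Ebeling and Gusein-Zade [EG], is $\operatorname{Eu}^\omega(X,p)=e(\nu^*\omega)$.

**Theorem** (Zach [Z1, Theorem 4.3]). *If $\omega$ has an isolated zero at $p$, then $\mathbb R\nu_*K(\nu^*\omega)_p$ has finite-dimensional cohomology, and*
$$
\operatorname{Eu}^\omega(X,p)=(-1)^d\,\chi\big(\mathbb R\nu_*K(\nu^*\omega)_p\big).
$$

For $X=U$ and $\omega=df$ this is Milnor's formula $\mu_f=\dim\mathcal O_n/\operatorname{Jac}(f)$. The general case is harder because $\tilde X$ can be singular and the zeros of $\nu^*\omega$ need not be isolated. If $\omega(p)=0$, they fill the whole fibre $\nu^{-1}(p)$.

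### Previous work

The simplest proof I know of in the literature is Zach's own. It has three main ingredients.

1. A morsification result [Z1, Proposition 3.15] gives a family $\omega_t$ with only stratified simple zeros for all small $t\neq0$. Its proof uses the Nash modifications of all strata, the resolution of a rational map, Bertini–Sard arguments and the curve selection lemma.
2. The Koszul complexes are pushed down to a flat family of complexes of coherent sheaves on $X$. Coherence comes from the direct image theorem for proper maps.
3. The law of conservation of number of Gómez-Mont and Giraldo [G, GG] is quoted and applied to that family.

Zach later extended the formula to maps to $\mathbb C^k$ [Z2], again working with derived direct images and a morsification lemma. The formula is of Riemann–Roch type, but the general theorems of that type for singular spaces [BFM, L] are much deeper. For $\omega=df$, Massey [M] and, with a shorter proof, Maxim and Tibăr [MT] express the same number by polar multiplicities. That is a different formula, which does not involve the Koszul complex.

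### What is new

The contribution of this note is the proof. Like Zach, we perturb $\omega$ and count zeros, but we use none of the three ingredients above.

- We need only **one** good perturbation, and Sard's theorem supplies it. The stratification of $X$ is used only to obtain $(*)$.
- We stay on $\tilde X$. The only direct image whose coherence we need is along a finite map from a curve to a disc.
- We prove the invariance of the Euler characteristic directly. The non-isolated zeros drop out through the identity $\chi(F)-\chi(F)=0$.

Section 4 recovers Zach's formula for Morse numbers. It also shows that the same proof gives a formula with no derived direct image.

The individual devices are classical. Step 1 is the usual parametric transversality argument, and the reading of the Euler obstruction as a number of zeros goes back to Seade, Tibăr and Verjovsky [STV]. The invariant in Step 3 is a sheaf version of the additive Herbrand quotient [F, Appendix A.2]. Step 4 uses it as in the theory of Koszul multiplicities [S].

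## 2. Standard facts used

Besides Sard's theorem, basic algebraic topology and homological algebra, the proof uses the following textbook facts.

**(A) Cartan–Serre finiteness** [GR2, Ch. VI]. A coherent analytic sheaf $F$ with compact support has finite-dimensional total cohomology. Thus $\chi(F)=\sum_i(-1)^i\dim H^i(F)$ is defined, and it is additive in exact sequences of such sheaves.

**(B) Finite maps** [GR1, Ch. 3]. If a holomorphic map $t$ is finite (proper with finite fibres) on the support of a coherent sheaf $F$, then $t_*F$ is coherent and $(t_*F)_c=\bigoplus_{t(z)=c}F_z$.

**(C) Nullstellensatz** [GR1, Ch. 3]. If a holomorphic function vanishes on the support of a coherent sheaf, then locally some power of it annihilates the sheaf.

**(D) Irreducible components** [GR1, Chs. 5, 9]. An analytic set is the locally finite union of its irreducible components. On each component a holomorphic function is either constant, or open with all nonempty fibres of pure codimension one.

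**(E) Koszul complexes** [BH, §1.6]. The complex $K(\sigma)$ is exact where $\sigma\ne0$. Call a zero of $\sigma$ *nondegenerate* if it is a smooth point at which the $d$ components of $\sigma$ are local coordinates. At such a point the only cohomology of $K(\sigma)$ is $\mathbb C$, in degree $d$.

## 3. Proof of the theorem

Write $s=\nu^*\omega$. If a holomorphic section $\sigma$ of $E|_Y$ has compact zero set, then (A) and (E) allow us to define
$$
\chi(\sigma)=\sum_q(-1)^q\chi\big(\mathcal H^qK(\sigma)\big),
$$
where $\mathcal H^q$ denotes the cohomology sheaf on $Y$. By $(*)$, the sheaves $\mathcal H^qK(s)$ are supported in $\nu^{-1}(p)$. So the hypercohomology spectral sequence at $p$ reads
$$
H^i\big(Y,\mathcal H^qK(s)\big)\ \Longrightarrow\ H^{i+q}\big(\mathbb R\nu_*K(s)_p\big).
$$
This gives the finiteness assertion and shows that $\chi(\mathbb R\nu_*K(s)_p)=\chi(s)$. It remains to prove that $e(s)=(-1)^d\chi(s)$.

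### Step 1. One good perturbation

Let $W=(\mathbb C^n)^*$ be the space of constant 1-forms, viewed as sections of $E$. The evaluation map $W\to E_y$ is onto for every $y\in\tilde X$.

By taking iterated singular loci, write $\tilde X$ as the union of its smooth part and finitely many manifolds of dimension less than $d$. For each of these manifolds $M$, including the smooth part, the set
$$
N_M=\{(y,a)\in M\times W: s(y)=a(y)\}
$$
is an affine bundle over $M$, of total dimension $\dim M+n-d$. By Sard's theorem, there is an arbitrarily small $a\in W$ that is a regular value of every projection $N_M\to W$.

If $\dim M<d$, then $\dim N_M<n$, so $s-a$ has no zero on $M$. If $\dim M=d$ and $y\in M$ is a zero of $s-a$, then
$$
T_{(y,a)}N_M=\{(v,b):D_y(s-a)\,v=b(y)\}
$$
projects onto $W$. So $D_y(s-a):T_yM\to E_y$ is onto, hence an isomorphism. Thus all zeros of $s-a$ are nondegenerate. Their number $m$ in the compact set $\bar Y$ is finite.

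Put $s_c=s-ca$ for $c\in\mathbb C$. We take $a$ so small that $s_c$ has no zero on the compact set $\partial Y$ for $|c|\le3$. Then $e(s)=e(s_1)$ by homotopy invariance. By excision, $e(s_1)$ is the sum of the local degrees of $s_1$ at its zeros, and a nondegenerate holomorphic zero has degree $+1$. Together with (E), this gives
$$
e(s)=m,\qquad \chi(s_1)=(-1)^dm. \tag{1}
$$
So it suffices to show that $\chi(s_0)=\chi(s_1)$.

### Step 2. The zeros of the pencil form a curve and a compact set

Consider the analytic set
$$
\{(y,t): y\in Y,\ |t|<3,\ s_t(y)=0\}.
$$
Since there are no zeros on $\partial Y$, the function $t$ maps it properly to the disc $\{|t|<3\}$. Let $A$ be an irreducible component.

If $t$ is constant on $A$, then $A$ is compact. Otherwise $t(A)$ is open and closed, so it is the whole disc. The fibre of $A$ over $1$ is then nonempty, and it is finite by Step 1. By (D), $A$ is a curve and $t|_A$ is a finite map.

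Only finitely many components meet the compact part $\{|t|\le2\}$. Hence, over $\Delta=\{|t|<2\}$, the zero set $Z\subset Y\times\Delta$ is a union of two closed analytic sets:
$$
Z=C\cup V,\qquad t:C\to\Delta\ \text{ a finite map},\qquad V\text{ compact},\quad t(V)\text{ a finite set}.
$$

### Step 3. The compact set contributes nothing

Let $F$ be a coherent sheaf on $Y\times\Delta$ supported in $Z$, and let $c\in\Delta$. The kernel and cokernel of multiplication by $t-c$ on $F$ have compact support. Define
$$
h_c(F)=\chi\big(\operatorname{coker}(t-c\mid F)\big)-\chi\big(\ker(t-c\mid F)\big).
$$
By the snake lemma, $h_c$ is additive in short exact sequences.

**Lemma.** *The number $h_c(F)$ does not depend on $c$.*

*Proof.* First suppose that $F$ has compact support. The exact sequence
$$
0\to\ker\to F\xrightarrow{\,t-c\,}F\to\operatorname{coker}\to0
$$
gives $h_c(F)=\chi(F)-\chi(F)=0$.

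Next suppose that $F$ is supported in $C$. By (B), the sheaf $G=t_*F$ is coherent on $\Delta$, and
$$
h_c(F)=\dim\operatorname{coker}(t-c\mid G_c)-\dim\ker(t-c\mid G_c).
$$
The stalk $G_c$ is a finitely generated module over the discrete valuation ring $\mathbb C\{t-c\}$. It is therefore the direct sum of a free module, which contributes its rank, and a finite-dimensional module, which contributes $0$. So $h_c(F)$ is the generic rank of $G$ on the connected disc $\Delta$, whatever $c$ is.

In general, choose a nonzero polynomial $P$ vanishing on $t(V)$. Near a point of $V$, let $g_1,\dots,g_r$ be equations for $C$. Each $P(t)g_j$ vanishes on $Z$, so by (C) its $k$-th power annihilates $F$ near that point for large $k$. Off $C$ some $g_j$ is a unit, so $P(t)^k$ annihilates $F$ there. Since $V$ is compact, one $k$ works everywhere.

Thus $F'=P(t)^kF$ is supported in $C$, while $F/F'$ is supported in the compact set $Z\cap\{P(t)=0\}$. The lemma follows from the first two cases by additivity. ∎

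### Step 4. Conclusion

Let $\mathcal K$ be the Koszul complex of the section $(y,t)\mapsto s_t(y)$ on $Y\times\Delta$. Its cohomology sheaves $F^q$ are coherent and supported in $Z$. Its terms are locally free, and $t-c$ is a nonzerodivisor on $Y\times\Delta$. Identifying $Y$ with $Y\times\{c\}$, we therefore have an exact sequence of complexes
$$
0\to\mathcal K\xrightarrow{\,t-c\,}\mathcal K\to K(s_c)\to0 .
$$
Its long exact sequence breaks into short exact sequences
$$
0\to\operatorname{coker}(t-c\mid F^q)\to\mathcal H^qK(s_c)\to\ker(t-c\mid F^{q+1})\to0 .
$$
Taking the alternating sum of Euler characteristics over all $q\in\mathbb Z$, we get
$$
\chi(s_c)=\sum_q(-1)^q\,h_c(F^q).
$$
By the lemma, the right side does not depend on $c$. Hence $\chi(s_0)=\chi(s_1)$, and (1) proves the theorem. ∎

## 4. Two consequences

We first recover the formula for Morse numbers [Z1, Corollary 4.4]. Let $X$ be reduced, not necessarily equidimensional, with a complex analytic Whitney stratification. Let $f$ be a holomorphic function such that $df$ has an isolated zero at $p$.

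A *morsification* is a holomorphic family $f_\eta$ with $f_0=f$ such that, for small $\eta\ne0$, every stratified critical point $x$ of $f_\eta$ near $p$ is Morse. This means that $x$ is a nondegenerate critical point on its stratum, and that $df_\eta(x)$ annihilates no limit at $x$ of tangent spaces of another stratum.

**Corollary 1.** *Let $S$ be a stratum with $p\in\bar S$, and let $\nu$ be the Nash modification of $\bar S$. For any morsification and small $\eta\neq0$, the number of critical points of $f_\eta|_S$ in $B$ equals*
$$
(-1)^{\dim S}\chi\big(\mathbb R\nu_*K(\nu^*df)_p\big).
$$

*Proof.* Let $(x,T)$ be a zero of $\nu^*df_\eta$ over $B$. The plane $T$ is a limit of tangent spaces of $S$, so $x$ is a stratified critical point by condition A. The Morse conditions force $x\in S$ and make the zero nondegenerate. Conversely, each critical point of $f_\eta|_S$ gives exactly one zero. As in (1), their number is $e(\nu^*df_\eta)=e(\nu^*df)$. Now apply the theorem to $\bar S$. ∎

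Zach remarks that the derived direct image is the price of his formula [Z1, §2]. A twist removes it. Return to the setting of the theorem and put $L=\Lambda^dE$.

**Corollary 2.** *There is an integer $k_0$, depending only on $(X,p)$, such that for all $k\ge k_0$ and every $\omega$ with an isolated zero at $p$,*
$$
\operatorname{Eu}^\omega(X,p)=(-1)^d\chi\big(M^0\xrightarrow{\omega\wedge}M^1\xrightarrow{\omega\wedge}\cdots\xrightarrow{\omega\wedge}M^d\big),
\qquad M^q=\nu_*(\Lambda^qE\otimes L^k)_p .
$$

*Proof.* Section 3 uses only local properties of Koszul complexes: fact (E), local freeness of the terms, and compatibility with restriction to $t=c$. So it applies word for word after all these complexes are tensored with the line bundle $L^k$. This gives
$$
\operatorname{Eu}^\omega(X,p)=(-1)^d\chi\big(\mathbb R\nu_*(K(s)\otimes L^k)_p\big)\qquad\text{for every }k .
$$
Under the Plücker embedding $\tilde X\subset U\times\mathbb P^N$, the bundle $L$ is the restriction of $\mathcal O(1)$. Relative Serre vanishing [BS, Ch. IV, §2] states that, for a coherent sheaf $F$ on $U\times\mathbb P^N$, the higher direct images of $F(k)$ on $U$ vanish near $p$ for all large $k$. Apply this to the $d+1$ sheaves $\Lambda^qE$, which do not depend on $\omega$. For large $k$, the derived direct image at $p$ is then the ordinary direct image $M^\bullet$. ∎
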